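\documentclass[11pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ind}{\mathbf 1}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

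\title{Nyquist Density for Nonuniform Sampling of M\"untz Spaces and Operator Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the critical density for sampling and interpolation in every
M\"untz space, that is, in the closed span of an incomplete system of decaying
real exponentials $\e^{-s_jt}$ in $L^2(0,\infty)$. The exponents need not be
separated or regularly distributed, and may have arbitrary multiplicities.
The Nyquist rate at time $t$ is $\omega(t)/\pi$, where
$t=\sum_j2s_j/(s_j^2+\omega(t)^2)$. A separated set is sampling if its lower
density relative to this rate exceeds one, and only if that density is at least
one. It is interpolating if its upper density is less than one, and only if that
density is at most one. The constants do not depend on the exponents. As a
consequence, we obtain the sharp density threshold for weighted and unweighted
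time sampling of every singly generated orbit frame with positive spectrum,
whether or not the operator is normal. We also obtain Marcinkiewicz--Zygmund
inequalities at every supercritical density for arbitrary M\"untz polynomials.
The proof compares the real zeros of exponential sums with those of
polynomials by means of a correlation inequality for Gelfand--Tsetlin patterns.
\end{abstract}

\section{Introduction}

The basic theorem of irregular sampling says that bandlimited functions have a
critical density. Separated sets above the Nyquist rate are sampling, those
below it are interpolating, and the rate cannot be improved in either statement
\cite{Beurling,Landau}. Necessary conditions of this type hold in many spaces.
Matching sufficient conditions are much rarer. They are known, for example, for
trigonometric polynomials \cite{OS}, de Branges spaces with doubling phase
\cite{MNO}, and certain shift-invariant spaces with totally positive generators
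\cite{GRS}; see also the Kadets-type theorem in \cite{DGLST}.

In dynamical sampling, the sampled functions are the outputs of an evolution
\cite{ACMT,Survey}. Let $A$ be a bounded operator on a complex Hilbert space,
with spectrum in $(0,\infty)$, and suppose that $\{A^ng\}_{n\geq0}$ is a frame.
We ask for which times $T$ and weights $c_t>0$ the family
$\{\sqrt{c_t}\,A^tg\}_{t\in T}$ is again a frame. When $A$ is a positive
operator, the integer orbit is a positive Carleson frame, and the unweighted
question is a problem of Aldroubi recorded in \cite[Section~3]{Oussa}.

Carleson frames tolerate a great deal of subsampling \cite{CHPS}, but the
M\"untz--Sz\'asz criterion conjectured in \cite{Survey} is false \cite{GP}.
Criteria based on linear densities are given in \cite{KM,KMM,Wu1}, and orbits of
atomic singular model operators are studied in \cite{KMa}. Oussa
\cite[Theorem~3.1]{Oussa} solved the unweighted problem for positive Carleson
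frames when $T$ has boundedly many points in unit intervals. Without that
restriction a further obstruction appears. Wu \cite{Wu1} constructed a clustered
set that passes all scalar tests and still destroys a positive Carleson frame.
For these frames, Wu \cite{Wu2} then found the least possible growth of the
number of sampling times, and Krishtal and Wu \cite{KW} attained it with a Riesz
basis at specially selected times. These results leave open whether an
\emph{arbitrary} time set above a critical density gives a frame. For general
nonnormal operators they do not identify a critical density.

We answer both questions. The outputs $\langle x,A^tg\rangle$ form a M\"untz
space, possibly with a singular part, and we prove a density theorem for all
such spaces. Let $V$ be the closed span in $L^2(0,\infty)$ of the functions
$\e^{-s_jt}$, where $s_j>0$ and $\sum_js_j/(1+s_j^2)<\infty$. Repeated exponents
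contribute polynomial factors. Define $\omega(t)$ and $\delta(t)$ by
\[
\tau(y)=\sum_j\frac{2s_j}{s_j^2+y^2},\qquad
\tau(\omega)=t,\qquad \delta+\tau(1/\delta)=t .
\]
The function $\omega$ is the local bandwidth, and $\delta$ is the local scale on
which separation is measured. Let $D^\pm(T)$ be the uniform densities of $T$
relative to $\pi^{-1}\omega(t)\dd t$, as in Definition~\ref{def:density}. Our
main result, Theorem~\ref{thm:main}, states that for separated $T$,
\[
D^-(T)>1\ \Longrightarrow\
\sum_{t\in T}\delta(t)|f(t)|^2\asymp\|f\|^2\ \text{ on }V
\ \Longrightarrow\ D^-(T)\geq1,
\]
and
\[
D^+(T)<1\ \Longrightarrow\ T\text{ is interpolating for }V
\ \Longrightarrow\ D^+(T)\leq1 .
\]
The constants are independent of the number, location, and multiplicity of the
exponents. At density one, sampling and interpolation may each hold or fail
(Example~\ref{ex:critical}), so neither gap can be closed in terms of density.

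The theorem extends to sampling measures (Theorem~\ref{thm:measures}) and gives
the threshold for operator orbits (Theorem~\ref{thm:orbits}). For positive
Carleson frames it compares the clusters of $T$ with the decay times $1/s_j$ on a
logarithmic scale, and it places the counterexample of \cite{Wu1} exactly at the
threshold (Example~\ref{ex:wu}). For boundary observation of the heat equation on
$(0,1)$, the reciprocals of the sampling times have critical density $1/(2\pi)$
(Example~\ref{ex:heat}). For finite sums we obtain $L^p$ Marcinkiewicz--Zygmund
inequalities (Corollary~\ref{cor:mz}). Earlier inequalities for exponential sums
on a bounded interval require a sufficiently fine uniform partition
\cite[Theorem~6.8]{KT}.

The difficulty is that a zero of an exponential sum cannot be divided out or
moved by multiplying by a rational function. We replace this operation by an
inequality. Moving a real zero changes the sum by the same factor as it would
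change a polynomial, times a \emph{monotone} factor (Lemma~\ref{lem:fkg}). This
follows from the FKG inequality and the Gelfand--Tsetlin form of the
Harish-Chandra--Itzykson--Zuber integral \cite{Baryshnikov}. Related lattice
inequalities for Schur polynomials appear in \cite{CP}. We compare Lagrange
functions in this way with derivatives and primitives of a M\"untz--Legendre
function. Contour integrals for the latter are classical \cite{BEZ}, and
asymptotics under regularity assumptions on the exponents appear in
\cite{LS,Stefansson}. Here we need estimates that are uniform over all exponents.
The densities are modeled on the comparison of sets in \cite{GKS}, and necessity
is proved by a dimension count in the manner of \cite{RS}.

Section~2 introduces the local scale and the Nyquist points. Section~3 proves
the comparison principle. Section~4 estimates the reference functions, and
Section~5 constructs localized Lagrange functions. Section~6 proves the density
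criteria. Section~7 treats operator orbits and examples.

\section{M\"untz spaces, local scales, and Nyquist points}

We define the spaces and densities and prove the upper sampling bound.
Throughout the paper, no constant depends on the exponents unless this is stated.

Let $(s_j)$ be a finite or infinite sequence of positive numbers with
$\sum_js_j/(1+s_j^2)<\infty$, and let $s_*\geq0$. Consider the inner function
\begin{equation}\label{eq:theta}
\Theta(z)=\e^{-s_*/z}\prod_j\epsilon_j\frac{z-s_j}{z+s_j},\qquad \re z>0,
\end{equation}
where $\epsilon_j=1$ if $s_j\leq1$ and $\epsilon_j=-1$ otherwise. We assume that
$\Theta$ is not constant. Let $V$ consist of all $f\in L^2(0,\infty)$ whose
Laplace transform $\widehat f$ lies in $H^2\ominus\Theta H^2$. If $s_*=0$, this is
the M\"untz space of the introduction. Put
\[
\tau(y)=\frac{s_*}{y^2}+\sum_j\frac{2s_j}{s_j^2+y^2},\qquad y>0.
\]
This function decreases strictly to zero. For $t>0$, define $\delta(t)$,
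$\kappa(t)$, and $\omega(t)$ by
\begin{equation}\label{eq:scales}
\delta+\tau(1/\delta)=t,\qquad \kappa=1/\delta,\qquad \tau(\omega)=t,
\end{equation}
with $\omega(t)=0$ if $t\geq\tau(0+)$. Set $\theta_j=2\arctan(s_j/\omega(t))$ and
\begin{equation}\label{eq:Phi}
\Phi(t)=\frac1\pi\Bigl(\frac{2s_*}{\omega(t)}
+\sum_j\bigl(\theta_j+\sin\theta_j-\pi\ind_{\{s_j>1\}}\bigr)\Bigr).
\end{equation}
If $\omega(t)=0$, then $s_*=0$, the first term is absent, and $\theta_j=\pi$.
Since $t\omega=s_*/\omega+\sum_j\sin\theta_j$, differentiation gives
$\Phi'=\omega/\pi$. The set of \emph{Nyquist points} is
\[
Z=\{t>0:\Phi(t)\in\tfrac12+\Z\}.
\]
We list them increasingly as $z_k$, with $k$ running over consecutive integers.

Equip $(0,\infty)$ with the metric $d(u,v)=|\int_u^v\kappa(t)\dd t|$. Distances
refer to $d$ unless they are called Euclidean. We write $B(t,R)$ for a closed
ball and $I^R$ for the closed $R$-neighborhood of a set $I$. By
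\eqref{eq:scales}, $0<\delta'<1$, $\delta(t)<t$, and $\omega<\kappa$. Hence this
metric space is isometric to $\R$, and $\log\delta$ and $\pi\Phi$ are
$1$-Lipschitz on it. Distinct Nyquist points are at distance at least $\pi$, and
$[t-\delta(t)/2,t+\delta(t)/2]\subset B(t,\log2)$.

\begin{definition}\label{def:density}
A set $T\subset(0,\infty)$ is \emph{$\eta$-separated} if its points are at mutual
distance at least $\eta$, and \emph{separated} if this holds for some $\eta>0$.
It is \emph{sampling} if $\sum_{x\in T}\delta(x)|f(x)|^2\asymp\|f\|^2$ on $V$. It
is \emph{interpolating} if every sequence in $\ell^2(T)$ has the form
$(\delta(x)^{1/2}f(x))_{x\in T}$ with $f\in V$. With $I$ ranging over compact
intervals, put
\begin{align*}
D^-(T)&=\sup\{\theta:\text{for some }R,\
\#(T\cap I^R)\geq\theta\,\#(Z\cap I)\text{ for all }I\},\\
D^+(T)&=\inf\{\theta:\text{for some }R,\
\#(T\cap I)\leq\theta\,\#(Z\cap I^R)\text{ for all }I\}.
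\end{align*}
\end{definition}

If $Z$ is infinite with bounded gaps, and $T$ is separated and lies within a
bounded distance of $Z$, these are the usual Beurling densities of $T$ relative
to $\Phi'(t)\dd t$. The neighborhoods are needed when $Z$ has long gaps.

We call $V$ \emph{finite} if $s_*=0$ and there are finitely many exponents
$s_1\geq\dots\geq s_n$. In that case we omit the signs in \eqref{eq:theta} and
the indicators in \eqref{eq:Phi}, which changes neither $V$ nor $Z$. Then $\Phi$
increases from $0$ to $n$, and $\Phi(z_k)=k-\frac12$ for $1\leq k\leq n$. We also
put
\[
P(y)=-y^2\tau'(y)=\sum_j\frac{4s_jy^3}{(s_j^2+y^2)^2},\qquad
Q(t)=1+P(\kappa(t))=\frac1{\delta'(t)} .
\]

\begin{lemma}\label{lem:geometry}
Let $V$ be finite.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $|Q'|\leq3\kappa$, and $\omega\geq\kappa/2$ wherever $Q\geq9$.
\item For $u<v$ and $\Delta=\Phi(v)-\Phi(u)$,
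\begin{gather}
d(u,v)\leq2\pi\Delta+9\log\frac{\delta(v)}{\delta(u)},\label{eq:G1}\\
v-u\leq(2\pi\Delta+9)\,\delta(v),\label{eq:G2}\\
|\log Q(v)-\log Q(u)|\leq\log(1+\Delta)+C.\label{eq:G3}
\end{gather}
\item The set $\{t<v:Q(t)\leq K\}$ has Lebesgue measure at most $K\delta(v)$.
\item On $Z$ we have $\omega\asymp\kappa$ and $P(\omega)\asymp Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Termwise differentiation gives $|yP'(y)|\leq3P(y)$, so
$|Q'|\leq3Q\delta'/\delta=3\kappa$. If $P(\kappa)\geq8$, then
$\tau(\kappa/2)-\tau(\kappa)\geq P(\kappa)/(8\kappa)\geq1/\kappa$. Thus
$\tau(\kappa/2)\geq t$, which proves (i).

Since $\kappa=Q(\log\delta)'$, part (i) gives
$\kappa\leq2\pi\Phi'+9(\log\delta)'$. Integration gives \eqref{eq:G1}, and
integration after multiplication by $\delta$ gives \eqref{eq:G2}. Part (i) also
gives $|\max(Q,9)'|\leq6\pi\Phi'$, and hence \eqref{eq:G3}. Assertion (iii)
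follows from $Q\delta'=1$.

For (iv), note that $P(\omega)=\sum_j\sin\theta_j(1+\cos\theta_j)$ and
\[
\operatorname{dist}(\theta+\sin\theta,\pi\Z)\leq C\sin\theta\,(1+\cos\theta),
\qquad0\leq\theta\leq\pi .
\]
Indeed, both sides vanish to first order at $0$ and to third order at $\pi$.
Therefore $P(\omega)\geq c$ on $Z$. If $\kappa\geq2\omega$, then
$1/\kappa=\tau(\omega)-\tau(\kappa)\geq\tau(\omega)-\tau(2\omega)\geq c'/\omega$.
Thus $\omega\asymp\kappa$ on $Z$, and so $P(\omega)\asymp Q$.
\end{proof}

\begin{lemma}\label{lem:contour}
Let $V$ be finite, $t>0$, and $z=\kappa(t)\bigl(i+(i-\frac12)\xi\bigr)$ with
$\xi\geq-1$. Then
\[
\log|\Theta(z)\e^{tz}|\leq-\frac\xi2-cP(\kappa(t))\min(\xi^2,1).
\]
\end{lemma}

\begin{proof}
For $z=x+iy$ we have
$\log|\Theta(z)|=-\sum_j\operatorname{artanh}\bigl(2xs_j/(|z|^2+s_j^2)\bigr)$.
Use $r\leq\operatorname{artanh}r\leq r/\sqrt{1-r^2}$ for $0\leq r<1$. If
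$x\geq0$, this gives $\log|\Theta(z)|\leq-x\tau(|z|)$. If $-y<x<0$, it gives
\[
\log|\Theta(z)|\leq\sum_j\frac{2|x|s_j}{|z^2-s_j^2|}
\leq|x|\,\tau\bigl(\sqrt{y^2-x^2}\bigr).
\]
On the given ray, $x=-\kappa\xi/2$. Moreover, $|z|\leq\kappa(1+\xi/2)$ for
$\xi\leq0$, and $\sqrt{y^2-x^2}\geq\kappa(1+\xi/2)$ for $\xi\geq0$. Since
$t=1/\kappa+\tau(\kappa)$, in both cases
\[
\log|\Theta(z)\e^{tz}|\leq-\frac\xi2
-\frac{\kappa\xi}2\Bigl(\tau(\kappa)-\tau\bigl(\kappa(1+\xi/2)\bigr)\Bigr).
\]
It remains to use $P(y)\asymp P(\kappa)$ for $\kappa/2\leq y\leq2\kappa$.
\end{proof}

General spaces are limits of finite ones. Let $\Theta_n$ be obtained by keeping
the first $n$ exponents and, if $s_*>0$, replacing the singular factor by $n$
exponents equal to $s_*/(2n)$. Then $\Theta_n\to\Theta$ almost everywhere on the
imaginary axis. Hence the orthogonal projections $\Pi_n$ onto the corresponding
spaces $V_n$ converge strongly to the projection onto $V$. Also $\tau_n\to\tau$
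and $\delta_n\to\delta$ locally uniformly, and the same holds for $\Phi_n$ up to
additive integers.

\begin{lemma}\label{lem:bernstein}
Every $f\in V$ is continuously differentiable on $(0,\infty)$. For every
partition of $(0,\infty)$ into intervals $I$ of $d$-length one,
\begin{equation}\label{eq:bernstein}
\sum_I\sup_I\bigl(\delta|f|^2+\delta^3|f'|^2\bigr)\leq C\|f\|^2 .
\end{equation}
If $f_n\in V_n$ converges weakly to $f$, then $f\in V$ and $f_n\to f$ locally
uniformly.
\end{lemma}

\begin{proof}
First let $V$ be finite. We claim that
$\int\delta^{2r}|f^{(r)}|^2\dd t\leq C\|f\|^2$ for $r=1,2$. The rational function
$\varphi=\widehat f/\Theta$ belongs to $H^2$ of the left half-plane and has the
same boundary modulus as $\widehat f$. For $\lambda\in2^{\Z}$, define $t_\lambda$
by $\kappa(t_\lambda)=\lambda$. Let $\Gamma_\lambda$ consist of the ray
$\lambda(i+(i-\frac12)\xi)$, $\xi\geq0$, and its conjugate. Invert the Laplace
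transform along $[-i\lambda,i\lambda]\cup\Gamma_\lambda$. For $t\geq t_\lambda$,
Lemma~\ref{lem:contour} gives
$|\widehat f(z)\e^{tz}|\leq|\varphi(z)|\e^{-\xi/2}\e^{-(t-t_\lambda)\lambda\xi/2}$
on $\Gamma_\lambda$. Plancherel's theorem on the segment and the $L^2$
boundedness of the Laplace transform on the rays yield
\[
\lambda^{-2r}\int_{t_\lambda}^\infty|f^{(r)}|^2\dd t
\leq C\int_{-\lambda}^{\lambda}\Bigl|\frac y\lambda\Bigr|^{2r}|\widehat f(iy)|^2\dd y
+C\int_{\Gamma_\lambda}|\varphi|^2\e^{-\xi/2}\,|\mathrm dz| .
\]
Sum over $\lambda$. The first terms give at most $C\|f\|^2$. The sum of the
measures $\e^{-\xi/2}|\mathrm dz|$ on the $\Gamma_\lambda$ is a Carleson measure.
Indeed, the rays with $\lambda\leq h$ have total mass $O(h)$, and a disc of
radius $h$ centered on the imaginary axis meets only boundedly many other rays.
Carleson's embedding theorem bounds the second sum. Since $\delta\leq2/\lambda$
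on $[t_\lambda,t_{\lambda/2}]$, the claim follows. Sobolev's inequality on each
$I$ gives \eqref{eq:bernstein}.

A weak limit of $f_n\in V_n$ lies in $V$, by the convergence of $\Pi_n$. By the
claim, the sequence is locally bounded in the Sobolev space of order two, so it
converges locally in $C^1$. Taking $f_n=\Pi_nf$ proves \eqref{eq:bernstein} in
general.
\end{proof}

In particular, every separated set satisfies the upper sampling inequality.

\section{A comparison principle for real zeros}

In this section and the next, $V$ is finite. We study how an exponential sum with
the maximal number of real zeros changes when these zeros move.

Extend the list of exponents by $s_j=0$ for $j>n$. Let $E_r$ be the kernel of
$\prod_{j\leq r}(\mathrm d/\mathrm dt+s_j)$, so that $E_n=V$. By Rolle's theorem,
a nonzero element of $E_r$ has at most $r-1$ real zeros, counted with
multiplicity. Let $a_1\leq\dots\leq a_r$ be the numbers $-s_1,\dots,-s_r$, and put
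\[
\cI(t_1,\dots,t_r)=\frac{\det[\e^{a_jt_k}]_{j,k=1}^r}
{\prod_{j<k}(a_k-a_j)(t_k-t_j)} .
\]
This function is entire and symmetric in each group of variables.

A Gelfand--Tsetlin pattern with top row $a$ consists of vectors $b^k\in\R^k$,
$1\leq k\leq r$, with $b^r=a$ and $b^{k+1}_j\leq b^k_j\leq b^{k+1}_{j+1}$. Write
$|b^k|$ for the sum of the coordinates, with $|b^0|=0$. For distinct $a_j$,
\begin{equation}\label{eq:GT}
\cI(t_1,\dots,t_r)=\frac1{\prod_{j<k}(a_k-a_j)}
\int\exp\Bigl(\sum_{k=1}^rt_k\bigl(|b^k|-|b^{k-1}|\bigr)\Bigr)\dd b,
\end{equation}
where the integral is over all such patterns. This well-known formula follows by
induction: extract $\e^{a_jt_r}$ from row $j$, subtract consecutive rows, and
write the differences as integrals. The set of patterns has volume
$\prod_{j<k}(a_k-a_j)/(k-j)$. Hence $\cI>0$ on $\R^r$, and by a limit this also
holds when exponents coincide.

For a multiset $Y$ of $r-1$ real numbers, put
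\[
f_Y(t)=\cI(t,Y)\prod_{y\in Y}(t-y),\qquad n_Y(\xi)=\#\{y\in Y:y\leq\xi\}.
\]
Up to a constant factor, $f_Y$ is the unique nonzero element of $E_r$ vanishing
on $Y$. A zero may be sent to $+\infty$: suitable multiples of $f_{Y\cup\{y\}}$
converge to $f_Y$ as $y\to+\infty$. To see this, choose
$F\in E_{r+1}\setminus E_r$ vanishing on $Y$. Then $f_{Y\cup\{y\}}$ is
proportional to $f_Y-(f_Y(y)/F(y))F$, and $f_Y(y)/F(y)\to0$.

\begin{lemma}\label{lem:fkg}
Regard one point $y\in Y$ as a variable, with the others fixed, and put
\[
\chi(t,y)=\partial_t\partial_y\log|f_Y(t)|
=\frac1{(t-y)^2}+\partial_t\partial_y\log\cI(t,Y).
\]
Then $0<\chi(t,y)\leq(t-y)^{-2}$, and $\chi(t,y)$ decreases as $t$ moves away from
$y$. Moreover,
\begin{equation}\label{eq:laguerre}
(\log|f_Y|)''(t)=-\sum_{y\in Y}\chi(t,y),\qquad t\notin Y.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that the $a_j$ are distinct, and normalize the integrand in
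\eqref{eq:GT} to a probability density. Then
\[
\partial_{t_1}\partial_{t_r}\log\cI=-\operatorname{Cov}\bigl(|b^1|,|b^{r-1}|\bigr).
\]
The set of patterns is closed under coordinatewise maxima and minima, and the
density $p$ is log-linear on it. Thus
$p(b\vee b')p(b\wedge b')\geq p(b)p(b')$. The FKG inequality states that
increasing functions have nonnegative covariance under such a density \cite{KR}.
By symmetry, $\partial_t\partial_y\log\cI\leq0$. This passes to the limit when
exponents coincide, and gives the upper bound for $\chi$.

Suppress the fixed zeros and put $D(t,y)=(t-y)\cI(t,y)$. As a function of $t$,
it lies in a two-dimensional space independent of $y$. Since $D$ is
antisymmetric, $D(t,y)=F(t)G(y)-G(t)F(y)$ for some basis $F,G$ of this space.
Their Wronskian is $F'G-G'F=\cI(t,t)>0$. Consequently,
\[
\chi(t,y)=\partial_t\partial_y\log|D|=\frac1{h_y(t)^2}>0,\qquad
h_y(t)=\frac{D(t,y)}{\sqrt{\cI(t,t)\cI(y,y)}} .
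\]
The functions $F/\sqrt{\cI(t,t)}$ and $G/\sqrt{\cI(t,t)}$ have constant
Wronskian. Hence all $h_y$ solve one equation $h''=qh$, and
$h_y(t)=(t-y)+q(y)(t-y)^3/6+\cdots$. The upper bound for $\chi$ forces
$q(y)\geq0$ for every $y$. Thus $|h_y|$ is convex on each side of $y$ and
increases away from $y$.

Finally, translating $t$ and all zeros by $h$ multiplies $f_Y(t)$ by
$\exp(h\sum_ja_j)$. Differentiating the logarithm in $h$ and $t$ gives
\eqref{eq:laguerre}.
\end{proof}

To disregard zeros close to the point of evaluation, define, for $t>0$,
\[
[f_Y](t)=\cI(t,Y)\prod_{y\in Y}\max\{|t-y|,\delta(t)/2\},
\]
and $[cf_Y]=|c|[f_Y]$. For $0<u<v$, we use the notation
\begin{gather*}
\cR(Y)=\log\frac{[f_Y](v)}{[f_Y](u)},\qquad
U=[u-\delta(u)/2,\,v+\delta(v)/2],\\
\gamma(\xi)=\frac{\sgn(\xi-u)}{|\xi-u|+\delta(u)}
-\frac{\sgn(\xi-v)}{|\xi-v|+\delta(v)} .
\end{gather*}

\begin{lemma}\label{lem:comparison}
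Let $Y,Y'$ be finite real multisets with $n_Y\geq n_{Y'}$ on $U$. Put
$w=(n_Y-n_{Y'})_+$. Then
\[
\cR(Y)\geq\cR(Y')+\int_\R w\gamma\dd\xi-C\|w\|_\infty .
\]
\end{lemma}

\begin{proof}
List both multisets increasingly, padding the shorter list with $+\infty$. Move
$y_j'$ to $y_j$, one index at a time.

If $y_j>y_j'$, then $n_Y<n_{Y'}$ on $[y_j',y_j)$, so this interval misses $U$.
Along the move, the derivative of $\cR$ with respect to the zero is
$\int_u^v\chi(t,y)\dd t>0$. Thus the move increases $\cR$.

If $y_j<y_j'$, the move does not decrease $\cI(v,\cdot)/\cI(u,\cdot)$, by
Lemma~\ref{lem:fkg}. The explicit factors in $\cR$ contribute
$\int_{y_j}^{y_j'}\gamma_0\dd\xi$, where
\[
\gamma_0(\xi)=\frac{\ind_{\{|\xi-u|>\delta(u)/2\}}}{\xi-u}
-\frac{\ind_{\{|\xi-v|>\delta(v)/2\}}}{\xi-v} .
\]
The indicators of these intervals $[y_j,y_j')$ sum to $w$. Finally,
$\|\gamma-\gamma_0\|_1\leq C$ by scaling each of the two terms.
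\end{proof}

Boundedly many moves in the unfavorable direction will be controlled by the
following local estimate.

\begin{lemma}\label{lem:harnack}
Let $t_1<t_2<t_3<t_4$ and $h>0$ satisfy $t_2-t_1\geq h$, $t_4-t_3\geq h$, and
$t_4-t_1\leq Kh$. Put $F=[t_1,t_2]\cup[t_3,t_4]$. Suppose that $f=f_Y$ has no
zero within Euclidean distance $h$ of $F$, has at most $K$ zeros in $[t_2,t_3]$,
and satisfies $|f'/f|\leq K/h$ on $F$. Let $p$ be the monic polynomial whose zeros
are those of $f$ in $[t_2,t_3]$. Then
\[
\bigl|(\log|f/p|)'\bigr|\leq C(K)/h\quad\text{on }[t_2,t_3].
\]
\end{lemma}

\begin{proof}
Put $G=\log|f/p|$. By Lemma~\ref{lem:fkg}, on $[t_2,t_3]$ we have
\[
G''(t)\geq-\sum_{y<t_1}\chi(t,y)-\sum_{y>t_4}\chi(t,y).
\]
The first sum decreases for $t\geq t_1$, so it is at most its average over
$[t_1,t_2]$. By \eqref{eq:laguerre}, this average is at most $2K/h^2$. The same
bound holds for the second sum. Thus $G'(t)+4Kt/h^2$ is nondecreasing. Since
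$|G'|\leq2K/h$ at $t_2$ and $t_3$, the assertion follows.
\end{proof}

\section{Uniform estimates for the reference functions}

We now construct explicit functions whose size and zeros are known up to bounded
errors. For $m\in\Z$, let $g_m(t)$ be the sum of the residues of
$z^{m-1}\Theta(z)\e^{tz}$, and put
\[
e_m(t)=\kappa(t)^mQ(t)^{-1/2} .
\]
Then $g_m'=g_{m+1}$, and $g_0$ is a M\"untz--Legendre function. We have
$g_m\in E_n$ for $m\geq1$ and $g_m\in E_{n+1-m}$ for $m\leq0$. For $t>0$,
\begin{equation}\label{eq:gm}
g_m(t)=\frac1\pi\im\int_\Gamma z^{m-1}\Theta(z)\e^{tz}\dd z,
\end{equation}
where $\Gamma$ starts on the positive axis and runs through the upper half-plane
to infinity in a sector $\arg z\geq\pi/2+\varepsilon$.

\begin{lemma}\label{lem:envelope}
For $t>0$ and complex $t'$ with $|t'-t|\leq\delta(t)/4$,
\[
|g_m(t')|\leq C_me_m(t),\qquad
|g_{m+2}(t)+\kappa(t)^2g_m(t)|\leq C_mQ(t)^{-1/2}e_{m+2}(t).
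\]
\end{lemma}

\begin{proof}
Compute the residues by integrating over the ray of Lemma~\ref{lem:contour} and
its conjugate. On these rays, $\kappa/3\leq|z|\leq\kappa(1+\frac65|\xi|)$, so
$|\e^{(t'-t)z}|\leq C\e^{3|\xi|/10}$. Hence
\[
|g_m(t')|\leq C_m\kappa^m\int_{-1}^\infty(1+|\xi|)^{|m|}
\e^{-|\xi|/5-cP(\kappa)\min(\xi^2,1)}\dd\xi\leq C_m'e_m(t).
\]
For the second estimate, insert the factor
$|z^2+\kappa^2|\leq C\kappa^2|\xi|(1+|\xi|)$ in the same integral.
\end{proof}

The next lemma explains the definition of the Nyquist points.

\begin{lemma}\label{lem:alternation}
For $1\leq k\leq n$,
\[
(-1)^kg_1(z_k)\geq c\,e_1(z_k),\qquad
(-1)^{k-1}g_{-1}(z_k)\geq c\,e_{-1}(z_k).
\]
\end{lemma}

\begin{proof}
Put $t=z_k$ and $\omega=\omega(t)$. In the upper half-plane, let
\[
S(z)=tz+\sum_j\log\frac{z-s_j}{z+s_j},
\]
where each logarithm has imaginary part in $(0,\pi)$. Then $\re S=0$ on the
imaginary axis, and $\im S\in\pi\Z$ on the real axis away from $\pm s_j$. Since
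$S'(z)=t+\sum_j2s_j/(z^2-s_j^2)$ is real only when $z^2$ is real, the only critical
point is $i\omega$. Moreover, $S(i\omega)=i\pi(k-\frac12)$.

All terms of $S''(z)=-\sum_j4s_jz(z^2-s_j^2)^{-2}$ have the same argument at
$i\omega$. Each changes by a factor $1+O(\varepsilon)$ in the disc
$|z-i\omega|\leq\varepsilon\omega$. Thus, in this disc,
\begin{equation}\label{eq:saddle}
S(z)-S(i\omega)=-\frac{iP(\omega)}{2\omega^2}(z-i\omega)^2
\bigl(1+O(\varepsilon)\bigr).
\end{equation}
Fix a small absolute $\varepsilon$.

Let $\zeta_+(\phi)$ and $\zeta_-(\phi)$ be the branches of
$S(\zeta)=S(i\omega)-\phi$, $\phi\geq0$, that leave $i\omega$ into the first and
second quadrants. They cannot return to the imaginary axis. They cannot reach the
real axis or infinity for finite $\phi$, because $\im S\notin\pi\Z$ on them and
$|S|\to\infty$ at $\pm s_j$ and at infinity. Hence they exist for all $\phi$ and
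stay in their open quadrants. They also stay in the strip $\im z\leq\pi k/t$.
Since $\re S\to-\infty$ along them, $\zeta_+$ tends to some $s_j$ and
$\re\zeta_-\to-\infty$. In both cases $|\zeta_\pm'|=1/|S'(\zeta_\pm)|$ is bounded
for large $\phi$.

Use these two branches as the contour in \eqref{eq:gm}. For $m=\pm1$, integration
by parts gives
\[
g_m(t)=\frac{(-1)^{k}}{\pi m}\int_0^\infty\e^{-\phi}
\re\bigl(\zeta_+(\phi)^m-\zeta_-(\phi)^m\bigr)\dd\phi .
\]
Here $\re\zeta_+^m>0>\re\zeta_-^m$. By Lemma~\ref{lem:geometry}(iv),
$P(\omega)\geq c$. Thus \eqref{eq:saddle} applies to the branches for
$0\leq\phi\leq c_0$, with $c_0$ absolute, and gives
$\re\zeta_+^m\geq c\,\omega^m(\phi/P(\omega))^{1/2}$ there. Another use of
Lemma~\ref{lem:geometry}(iv) completes the proof.
\end{proof}

Let $Y_m$ be the multiset of real zeros of $g_m$, listed as
$y_1^m\leq y_2^m\leq\cdots$, and put $\nu_m=n_{Y_m}$.

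\begin{lemma}\label{lem:zeros}
For every $m\in\Z$, the following assertions hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $g_m$ is a multiple of $f_{Y_m}$, and $Y_m\subset[0,\infty)$.
\item $|\nu_m-n_Z+m/2|\leq|m|/2+1$ everywhere, and $|\nu_m-n_Z+m/2|\leq1$ wherever
$Q\geq C_m$.
\item $y_k^0\geq\min B(z_k,C)$. If $m\geq1$, then $y_k^m\leq\max B(z_{k+1},C_m)$.
\item $\max_{B(z,C_m)}|g_m|\geq c_me_m(z)$ for every $z\in Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $m\geq1$ we construct points $p_1^m<\dots<p_n^m$ such that
\begin{equation}\label{eq:alt-m}
d(p_k^m,z_k)\leq C_m,\qquad(-1)^{k+m-1}g_m(p_k^m)\geq c_me_m(z_k).
\end{equation}
Take $p_k^1=z_k$. Given the points for $m$, let $t$ lie at distance $L$ to the
right of $p_k^m$. If $k=n$ or $t<p_{k+1}^m$, then
$\Phi(t)-\Phi(p_k^m)$ is bounded independently of $L$. By \eqref{eq:G1},
\eqref{eq:G3}, and Lemma~\ref{lem:envelope}, a large $L=L(m)$ then gives
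$|g_m(t)|\leq|g_m(p_k^m)|/2$. Otherwise replace $t$ by $p_{k+1}^m$, where $g_m$
has the opposite sign. In both cases the mean value theorem on $[p_k^m,t]$ gives
$p_k^{m+1}$. Thus $g_m$ has $n-1$ positive zeros, and (i), (iii), and (iv) follow
for $m\geq1$.

Apply the same argument to $g_{-1}$, moving to the left from $z_k$ and putting
$z_0=0$. It gives points $p_k^0\in(z_{k-1},z_k)$ with $d(p_k^0,z_k)\leq C$ and
$(-1)^{k-1}g_0(p_k^0)>0$. Since $g_0(+\infty)=(-1)^n$, the function $g_0$ has one
zero between consecutive points $p_k^0$ and one after $p_n^0$. This proves (iii)
for $m=0$ and shows that $|\nu_0-n_Z|\leq1$.

For $m\leq0$, the Laplace transform of $g_m$ is $z^{m-1}\Theta(z)$. Hence $g_m$
vanishes to order $|m|$ at zero and is orthogonal to $V$. It has at least $n$
sign changes on $(0,\infty)$, since otherwise some $f_Y\in V$ would have the same
sign changes. This proves (i). Assertion (iv) for $m\leq0$ follows from
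Lemma~\ref{lem:envelope} and normal families, because $g_1$ is a derivative of
$g_m$ and $|g_1|\geq ce_1$ on $Z$.

Rolle's theorem now accounts for all zeros of $g_{m+1}$; for $m\geq1$ we also use
$g_m(+\infty)=0$. Thus $\nu_m-\nu_{m+1}\in\{0,1\}$, which gives the first bound in
(ii). Since $g_{m+2}/g_m\to s_1^2$ at $-\infty$, it also follows that
$\nu_m(t)-\nu_{m+2}(t)=1$ whenever $g_m(t)g_{m+2}(t)<0$.

If $Q(z_k)$ is large in terms of $m$, Lemmas~\ref{lem:envelope} and
\ref{lem:alternation} show that the numbers $g_j(z_k)$, for odd $j$ with
$|j|\leq|m|+1$, alternate in sign. As $\nu_1(z_k)=k-1$, we obtain
$\nu_j(z_k)=k-(j+1)/2$ for these $j$. Finally, if $Q(t)$ is large, then
Lemma~\ref{lem:geometry}(i) gives $z_k\leq t<z_{k+1}$ with both points within
distance $2\pi$ of $t$ and with $Q$ large at both. Hence
$|\nu_j(t)-k+j/2|\leq\frac12$. The case of even $m$ follows from
$\nu_{m+1}\leq\nu_m\leq\nu_{m-1}$.
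\end{proof}

\begin{lemma}\label{lem:modified}
Let $m\in\Z$ and $K\geq1$. Suppose that $Y'$ is obtained from $Y_m$ by moving at
most $K$ zeros, each inside some ball $B(z,K)$ with $z\in Z$. Then a multiple $g$
of $f_{Y'}$ satisfies
\[
[g]\leq Ce_m\ \text{ on }(0,\infty),\qquad[g]\geq C^{-1}e_m\ \text{ on }Z^K,
\]
where $C$ depends only on $m$ and $K$.
\end{lemma}

\begin{proof}
Constants in this proof depend on $m$ and $K$. By Lemma~\ref{lem:zeros}(ii), $g_m$
has boundedly many zeros in every ball of bounded radius. Divide out its real
zeros within Euclidean distance $\delta(t)/8$ of $t$, and apply the maximum
principle on the disc in Lemma~\ref{lem:envelope}. This gives $[g_m]\leq Ce_m$.

Let $J$ be an interval that is a union of at most $K$ balls $B(z,K+3)$, $z\in Z$.
The functions $\delta$ and $e_m$ vary by bounded factors on $J$. By
Lemma~\ref{lem:envelope}, Lemma~\ref{lem:zeros}(iv), and normal families, every
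subinterval of $J$ of $d$-length $\eta$ contains a point where
$|g_m|\geq c(\eta)e_m$. By \eqref{eq:laguerre}, $\log|g_m|$ is concave between
zeros. Hence each of the two end portions of $J$ of $d$-length $2$ contains an
interval of $d$-length $c$, at distance at least $c$ from $Y_m$, on which
$|g_m|\geq ce_m$. Call these intervals $[t_1,t_2]$ and $[t_3,t_4]$. Cauchy's
estimate gives $|g_m'/g_m|\leq C\kappa$ on them. Lemma~\ref{lem:harnack} shows
that $\log|g_m/p|$ has bounded variation on $[t_2,t_3]$. Taking $J=B(z,K+3)$, we
obtain $[g_m]\geq ce_m$ on $B(z,K)$.

It remains to show that $\log([f_{Y'}]/[f_{Y_m}])$ has bounded oscillation. Each
factor $\max\{|t-y|,\delta(t)/2\}$ changes by a bounded ratio when $y$ moves a
bounded distance, because $\delta(y)\leq|t-y|+\delta(t)$. Thus it suffices to
consider
\[
\psi(t)=\log\cI(t,Y')-\log\cI(t,Y_m).
\]
By Lemma~\ref{lem:fkg}, $|\psi'(t)|$ is at most the sum of the integrals
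$\int(t-y)^{-2}\dd y$ over the paths of the moved zeros. Consider the set of $t$
at distance at least one from the balls containing these paths. On this set,
$|\psi'|\leq C\kappa$ and $\int|\psi'|\dd t\leq C$.

Now enlarge the radii of these balls to $K+3$, and let $J$ be a component of
their union. On the two intervals chosen above,
$|f_{Y'}'/f_{Y'}|\leq C\kappa$. Thus Lemma~\ref{lem:harnack} applies to both
$f_{Y'}$ and $f_{Y_m}$. Their zeros outside $[t_2,t_3]$ agree, so subtraction
gives $|\psi'|\leq C\kappa$ on $[t_2,t_3]$. Therefore
$\int_0^\infty|\psi'|\dd t\leq C$.
\end{proof}

\section{Localized Lagrange functions}

A small surplus of nodes allows us to crowd the interpolation nodes toward a
given point. A small deficit allows us to push the zeros away from it. We show
that both operations produce decay. Put
\[
\Omega(t,x)=\min\Bigl\{1,\frac{\delta(x)}{\delta(t)}\Bigr\}
\bigl(1+|\Phi(t)-\Phi(x)|\bigr)^{-2}.
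\]
Inequality \eqref{eq:G1} passes to general $V$ by approximation, and gives
\begin{equation}\label{eq:schur}
\Bigl(\frac{\delta(t)}{\delta(x)}\Bigr)^{1/p}\Omega(t,x)
\leq C_p\bigl(1+d(t,x)\bigr)^{-2},\qquad1<p<\infty .
\end{equation}

\begin{proposition}\label{prop:local}
Let $V$ be arbitrary. Fix integers $R\geq1$ and $\ell\geq2$, a number
$0<\eta\leq\frac12$, and a residue class $J$ modulo $\ell$. Let $T$ be
$\eta$-separated. The following assertions hold with $K=K(R,\ell,\eta)$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Suppose that $T$ consists of a point $x_k\in B(z_k,R)$ for each Nyquist
point $z_k$, and a further point $x_k'\in B(z_k,R)$ when $k\in J$, all distinct.
Then
\[
|f(t)|\leq K\sum_{x\in T}\Omega(t,x)|f(x)|,\qquad f\in V,\ t>0.
\]
\item Suppose that $T$ consists of points $x_k\in B(z_k,R)$, for some set of
indices disjoint from $J$. Then for every $x\in T$ there is $F_x\in V$ with
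\[
F_x(x)=1,\qquad F_x=0\text{ on }T\setminus\{x\},\qquad|F_x(t)|\leq K\Omega(t,x).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Until the last step, $V$ is finite. The letter $K$ denotes constants depending
only on $R,\ell,\eta$. Put
\[
C_0=R+5,\qquad m=8C_0+6,\qquad M=m+C_0 .
\]

\emph{Step 1. Choice of the zeros.}
Fix $a>0$ in case (i), and $a\in T$ in case (ii). In case (ii), choose the missing
points $x_k\in B(z_k,1)$ at distance at least $\eta$ from $a$. Let $X$ be the
multiset $\{x_1,\dots,x_n\}$. Write $B(z_k,R+1)=[z_k^-,z_k^+]$, and put
\[
n_-(\xi)=\#\{k:z_k^+\leq\xi\},\qquad n_+(\xi)=\#\{k:z_k^-\leq\xi\}.
\]
Then
\begin{equation}\label{eq:counts}
n_-\leq n_Z\leq n_+\leq n_-+R+2,\qquad
n_-(\xi)\leq n_X(\xi')\leq n_+(\xi)\ \text{ if }d(\xi,\xi')\leq1 .
\end{equation}
Fix an integer $K_0$ that is large in terms of $M$ and $\ell$, and let
\[
W=\{\xi>0:|n_Z(\xi)-n_Z(a)|\leq K_0\}.
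\]

We modify $X$ on each side of $a$. If $n_Z(a)>K_0$, choose $M$ indices $k\in J$
between $n_Z(a)-K_0/2$ and $n_Z(a)-C_0$. In case (i), add the corresponding $x_k'$
and delete the $M$ smallest points of $X$. In case (ii), delete the corresponding
$x_k$ and add $M$ copies of $0$. If $n_Z(a)<n-K_0$, choose $M$ indices $k\in J$
between $n_Z(a)+C_0$ and $n_Z(a)+K_0/2$. In case (i), add the corresponding $x_k'$
and delete the $M$ largest points of $X$. In case (ii), delete the corresponding
$x_k$.

Call the result $X_a$, and put $\lambda=n_{X_a}-n_X$. It has the following
properties.
\begin{itemize}[leftmargin=*]
\item $|\lambda|\leq M$, and $\lambda=0$ on $B(a,1)$.
\item $(\xi-a)\lambda(\xi)\geq0$ in case (i), and $(\xi-a)\lambda(\xi)\leq0$ in
case (ii).
\item $|\lambda(\xi)|=M$ if $B(\xi,1)\not\subset W$, provided in case (i) that
$\min X_a\leq\xi\leq\max X_a$.
\end{itemize}

In case (i), let $x\in X_a$ be arbitrary and put $t=a$. In case (ii), put $x=a$
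and let $t>0$ be arbitrary. In both cases put $Y=X_a\setminus\{x\}$. Then
$\#Y\leq n-1$, so $f_Y\in V$, and $|n_Y-n_Z|\leq M+C_0-2$. We shall prove
\begin{equation}\label{eq:goal}
[f_Y](t)\leq K\Omega(t,x)[f_Y](x).
\end{equation}
Separation gives $[f_Y](x)\leq K|f_Y(x)|$, and always $|f_Y|\leq[f_Y]$. Thus
\eqref{eq:goal} gives (i) by Lagrange interpolation at the $n$ points of $X_a$.
It gives (ii) with $F_x=f_Y/f_Y(x)$.

Assume $t\neq x$. Put $u=\min(t,x)$ and $v=\max(t,x)$, and use the notation
$\cR,U,\gamma$ of Section~3. Set
\[
\alpha=\log\frac{\delta(v)}{\delta(u)},\qquad
\beta=\log\Bigl(1+\frac{v-u}{\delta(v)}\Bigr),\qquad
\rho=\log\bigl(1+\Phi(v)-\Phi(u)\bigr).
\]
Then \eqref{eq:goal} becomes
\begin{equation}\label{eq:goal2}
\cR(Y)\geq2\rho-K\ \text{ if }t<x,\qquad
-\cR(Y)\geq\alpha+2\rho-K\ \text{ if }t>x .
\end{equation}
We have $\rho\leq\alpha+\beta$, since $\omega<\kappa$, and $\beta\leq\rho+C$, by
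\eqref{eq:G2}. The function $\gamma$ is positive on $(u,v)$ and negative outside,
and
\begin{equation}\label{eq:gamma}
\int_{-\infty}^u|\gamma|=\alpha+\beta,\qquad
\int_v^\infty|\gamma|\leq\beta,\qquad
|\gamma|\leq\frac2{\delta(u)},\qquad|\gamma|\leq2\kappa\ \text{ on }(0,\infty).
\end{equation}

\emph{Step 2. Comparison with the reference functions.}
Suppose that $t<x$. Then $\lambda\geq0$ on $U\cap(0,x)$. We claim that
\begin{equation}\label{eq:lower-count}
n_Y\geq n_-\ \text{ on }U,\qquad n_Y\geq n_-+M\ \text{ on }U\setminus W .
\end{equation}
For $\xi<x$, use $n_Y=n_X+\lambda$ and \eqref{eq:counts}. For $\xi\geq x$, use
$n_Y(\xi)\geq n_Y(\xi')$ with $\xi'$ slightly less than $x$.

Replace $y_k^0$ by $\max(y_k^0,z_k^+)$ whenever $|k-n_Z(a)|\leq2K_0$. The resulting
multiset $Y'$ has $n_{Y'}\leq n_-$ on $W$ and $n_{Y'}\leq n_Z+1$ everywhere. Hence
$n_{Y'}\leq n_Y$ on $U$. By Lemma~\ref{lem:zeros}(iii), these moves are allowed in
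Lemma~\ref{lem:modified}. By the last bound in \eqref{eq:gamma}, they change the
integral in Lemma~\ref{lem:comparison} by at most $K$. Since $v\in Z^R$, these
two lemmas and \eqref{eq:G3} give
\begin{equation}\label{eq:A}
\cR(Y)\geq-\frac\rho2+\int(n_Y-\nu_0)_+\gamma-K\qquad(t<x).
\end{equation}

Suppose next that $t>x$. Then $\lambda\leq0$ on $U\cap[x,\infty)$. Using
$n_Y(\xi)\leq n_Y(\max(\xi,x))$, we obtain
\begin{equation}\label{eq:upper-count}
n_Y\leq n_+-1\ \text{ on }U,\qquad n_Y\leq n_+-1-M\ \text{ on }U\setminus W .
\end{equation}
Let $j\in\{1,m\}$. Replace $y_k^j$ by $\min(y_k^j,z_{k+1}^-)$ whenever
$|k-n_Z(a)|\leq2K_0$. The resulting multiset $Y'$ has $n_{Y'}\geq n_+-1$ on $W$
and $n_{Y'}\geq n_Z-m-1$ everywhere. Hence $n_{Y'}\geq n_Y$ on $U$. Now $u\in Z^R$,
and the same argument with $Y$ and $Y'$ interchanged gives
\begin{equation}\label{eq:B}
-\cR(Y)\geq j\alpha-\frac\rho2+\int(\nu_j-n_Y)_+\gamma-K\qquad(t>x).
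\end{equation}

\emph{Step 3. The case $u=a$.}
In case (i), use \eqref{eq:A} and put $w=(n_Y-\nu_0)_+$. In case (ii), use
\eqref{eq:B} with $j=1$ and put $w=(\nu_1-n_Y)_+$. In both cases, $w\leq M+C_0$
everywhere, $w\geq M-C_0$ on $(u,v)\setminus W$, and $w=0$ to the left of $W$. By
\eqref{eq:G2}, $W\cap(0,u)$ has measure at most $K\delta(u)$. Hence
$\int_{-\infty}^uw\gamma\geq-K$.

Put $a'=\min(v,\sup W)$. Then $\Phi(a')-\Phi(u)\leq K$ and $a'-u\leq K\delta(a')$.
Since $\Phi(v)-\Phi(a')\leq(v-a')/\delta(a')$,
\[
\int_{a'}^v\gamma=\log\Bigl(1+\frac{v-a'}{a'-u+\delta(u)}\Bigr)
+\log\Bigl(1+\frac{v-a'}{\delta(v)}\Bigr)\geq\rho+\beta-K .
\]
Consequently,
\[
\int w\gamma\geq(M-C_0)(\rho+\beta)-(M+C_0)\beta-K\geq(M-3C_0)\rho-K .
\]
This proves \eqref{eq:goal2} when $u=a$.

\emph{Step 4. The case $v=a$ in \textup{(i)}.}
We first record a calculation valid for any $u<v$. Suppose that $0\leq w\leq K$
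and
\begin{equation}\label{eq:profile}
\begin{aligned}
w&\leq m/2+2C_0&&\text{on }(-\infty,u),\text{ outside a set of measure }K\delta(u),\\
w&\geq m/2&&\text{on }(u,v),\text{ outside a set of measure }K\delta(v).
\end{aligned}
\end{equation}
On $(u,v)$ we have $\gamma(\xi)\geq(\xi-u+\delta(v))^{-1}+(v-\xi+\delta(v))^{-1}$.
This minorant is at most $2/\delta(v)$ and has integral $2\beta$. Thus
$\int_u^vw\gamma\geq m\beta-K$. By \eqref{eq:gamma} and $\rho\leq\alpha+\beta$,
\begin{equation}\label{eq:calculation}
m\alpha-\frac\rho2+\int_{-\infty}^vw\gamma-C_0\beta
\geq\Bigl(\frac m2-4C_0\Bigr)(\alpha+\beta)-K\geq\alpha+2\rho-K .
\end{equation}

Now let $x<t=a$ in case (i), and put $w=(\nu_m-n_Y)_+$. Where $Q\geq C_m$,
Lemma~\ref{lem:zeros}(ii) gives $w\leq m/2+2C_0$. At such points of
$(u,v)\setminus W$, it also gives $w\geq m/2$, by \eqref{eq:upper-count}.
Lemma~\ref{lem:geometry}(iii) and \eqref{eq:G2} bound the exceptional sets, so
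\eqref{eq:profile} holds. On $(v,\infty)$ we have $\lambda\geq0$, and hence
$w\leq C_0$. Thus \eqref{eq:B} with $j=m$ and \eqref{eq:calculation} prove
\eqref{eq:goal2}.

\emph{Step 5. The case $v=a$ in \textup{(ii)}.}
Here $t<x=a$ and $\lambda\geq0$ on $(0,a)$. First suppose that $u\in W$, so that
$\rho,\beta\leq K$. We prove the stronger estimate
\begin{equation}\label{eq:short}
\cR(Y)\geq\int_u^a\frac{\lambda(\xi)}{\xi-u+\delta(u)}\dd\xi-K .
\end{equation}
For this we compare with a translate of $g_0$. By \eqref{eq:G2}, we can choose
$h=K_1\delta(u)$, with $K_1$ depending only on $R$, such that
\begin{equation}\label{eq:translate}
\nu_0(\xi+h)\geq n_Y(\xi)\qquad\text{for }\xi\leq u-h .
\end{equation}
Replace $y_k^0$ by $\max(y_k^0,z_k^++h)$ for every $k$ with $z_k^+\geq\min U$ and
$y_k^0\leq\max U+h$. There are at most $K$ such indices, and
$h\leq2K_1\delta(z_k^+)$ for each of them. Hence Lemma~\ref{lem:modified} applies;
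let $g$ be the function it provides. Let $Y'$ be the zero multiset of
$g(\cdot+h)$.

For $\xi\in\{u,a\}$ we have $\delta(\xi+h)\asymp\delta(\xi)$, and $g$ has at most
$K$ zeros in $B(\xi+h,1)$. Thus $[g(\cdot+h)](\xi)\asymp[g](\xi+h)$. As
$a+h\in Z^K$, Lemma~\ref{lem:modified} and \eqref{eq:G3} give $\cR(Y')\geq-K$.

By construction, $n_{Y'}\leq n_-$ on $U$. Hence Lemma~\ref{lem:comparison}
applies, by \eqref{eq:lower-count}. The function $w=(n_Y-n_{Y'})_+$ is at most $K$,
and $w\geq\lambda$ on $(u,a)$. By \eqref{eq:G2}, all the moved zeros start to the
right of $u-K\delta(u)$. Thus \eqref{eq:translate} shows that $w=0$ on
$(-\infty,u-K\delta(u))$, with a larger $K$. Estimate \eqref{eq:short} now follows
from \eqref{eq:gamma}.

Finally, suppose that $t\notin W$. Then $t<a':=\min W$, and $a'\in Z$. Apply the
notation of Step~1 to the pair $u=t$, $v=a'$. On the corresponding interval $U$,
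we have $n_Y=n_X+M\geq\nu_{-m}$. Put $w=(n_Y-\nu_{-m})_+$.
Lemmas~\ref{lem:zeros}(ii) and \ref{lem:geometry}(iii) give \eqref{eq:profile}.
On $(a',\infty)$ we have $w\leq C_0+\lambda\ind_{(a',a)}$ and
$|\gamma(\xi)|\leq(\xi-a'+\delta(a'))^{-1}$. Lemma~\ref{lem:comparison},
Lemma~\ref{lem:modified} for $g_{-m}$, and \eqref{eq:calculation} give
\[
\log\frac{[f_Y](a')}{[f_Y](t)}\geq2\log\bigl(1+\Phi(a')-\Phi(t)\bigr)
-\int_{a'}^a\frac{\lambda(\xi)}{\xi-a'+\delta(a')}\dd\xi-K .
\]
Add \eqref{eq:short} for the pair $a'<a$. The integrals cancel, and
$\Phi(a)-\Phi(a')\leq K$. This proves \eqref{eq:goal2} in the remaining case.

\emph{Step 6. General spaces.}
Fix a compact interval $I$ with endpoints outside $Z$. For large $n$, the Nyquist
points of $V_n$ in $I$ correspond bijectively to those of $V$ and converge to
them. Keep the points of $T$ attached to $Z\cap I$. In case (i), attach auxiliary
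points to the other Nyquist points of $V_n$, within distance one of them, so that
the whole set is $\eta/4$-separated for the metric of $V_n$. The finite result
applies with $R+1$ and $\eta/4$.

For (i), apply it to $\Pi_nf$. By \eqref{eq:bernstein}, \eqref{eq:schur}, and the
Cauchy--Schwarz inequality, the auxiliary points contribute at most
$\varepsilon(t,I)\|f\|$ for large $n$, where $\varepsilon(t,I)\to0$ as $I$ exhausts
$(0,\infty)$. Let $n\to\infty$, using Lemma~\ref{lem:bernstein}, and then enlarge
$I$. For (ii), the functions obtained in $V_n$ are bounded in $L^2$ by
\eqref{eq:schur}. A weak limit along a diagonal sequence has the required
properties, again by Lemma~\ref{lem:bernstein}.
\end{proof}

\section{Density criteria for sampling and interpolation}

Each half of Proposition~\ref{prop:local} gives one sufficient condition and, by
a dimension count, the opposite necessary condition. We then pass from separated
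sets to measures.

\subsection{Separated sets}

\begin{theorem}\label{thm:main}
Let $V$ be the space associated with any inner function \eqref{eq:theta}, and let
$T\subset(0,\infty)$ be separated.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $D^-(T)>1$, then $T$ is sampling. If $T$ is sampling, then
$D^-(T)\geq1$.
\item If $D^+(T)<1$, then $T$ is interpolating. If $T$ is interpolating, then
$D^+(T)\leq1$.
\end{enumerate}
In the two sufficient conditions, the sampling and interpolation constants depend
only on the separation of $T$ and on the numbers $\theta$ and $R$ in
Definition~\ref{def:density}.
\end{theorem}

\begin{proof}
The right side of \eqref{eq:schur} has bounded sums over separated sets and
bounded integrals against $\kappa(t)\dd t$. Its sums over $d(t,x)>L$ are $O(1/L)$.
We use these facts through the Schur test.

Suppose that $D^-(T)>1$. Choose integers $\ell\geq2$ and $R$ with
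$\#(T\cap I^R)\geq(1+1/\ell)\#(Z\cap I)$ for all $I$, and let $J=\ell\Z$. Among
$p$ consecutive integers, at most $\lceil p/\ell\rceil$ belong to $J$. Thus
$\#(T\cap I^R)$ is at least the number of Nyquist points in $I$, even when those
with index in $J$ are counted twice. The $R$-neighborhood of a finite set is a
disjoint union of intervals $I^R$. Hence Hall's marriage theorem gives a subset
of $T$ as in Proposition~\ref{prop:local}(i). The Schur test yields
$\|f\|^2\leq K\sum_{x\in T}\delta(x)|f(x)|^2$. The reverse inequality follows from
Lemma~\ref{lem:bernstein}.

Suppose that $D^+(T)<1$. Choose $\ell$ and $R$ with
$\#(T\cap I)\leq(1-1/\ell)\#(Z\cap I^R)$ for all $I$. Hall's theorem now matches
$T$ into $\{z_k:k\notin\ell\Z\}$, with displacement at most $R$. By
Proposition~\ref{prop:local}(ii) and the Schur test,
\begin{equation}\label{eq:interpolant}
f=\sum_xc_x\delta(x)^{-1/2}F_x
\end{equation}
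converges in $V$ for $c\in\ell^2(T)$. It satisfies $\|f\|\leq K\|c\|$ and
$\delta(x)^{1/2}f(x)=c_x$.

Now let $T$ be sampling, and fix $\ell\geq2$. In the rest of the proof, constants
may depend on $T$ and $\ell$, but not on $I$ or $L$. Given $I$, choose a residue
class $J$ modulo $\ell$ such that $T'=\{z_k\in I:k\notin J\}$ has at least
$(1-1/\ell)\#(Z\cap I)$ points. Suppose that $\#(T\cap I^L)<\#T'$. Then some
function \eqref{eq:interpolant} associated with $T'$, with $c\neq0$, vanishes on
$T\cap I^L$. Lemma~\ref{lem:bernstein}, the sampling inequality, and the Schur
test give
\[
\|c\|^2\leq C\|f\|^2\leq C'\sum_{x\in T\setminus I^L}\delta(x)|f(x)|^2
\leq C''L^{-2}\|c\|^2 .
\]
This is impossible for large $L$. Hence $D^-(T)\geq1-1/\ell$ for every $\ell$.

Finally, let $T$ be interpolating. The bounded surjection
$f\mapsto(\delta(x)^{1/2}f(x))_{x\in T}$ has a bounded linear right inverse. Given
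$I$ and $L$, form $T''$ by adding to $Z$ the point at distance one to the right of
$z_k$, for each $k\in J$. Choose the class $J$ so that
$\#(T''\cap I^L)\leq(1+1/\ell)\#(Z\cap I^{L+1})$. Suppose that
$\#(T\cap I)>\#(T''\cap I^L)$. Then there is $c\neq0$, supported on $T\cap I$,
whose interpolant $f$ vanishes on $T''\cap I^L$. Apply
Proposition~\ref{prop:local}(i) to $T''$ and evaluate on $T\cap I$. This gives
\[
\|c\|\leq CL^{-1}\|f\|\leq C'L^{-1}\|c\|,
\]
again impossible for large $L$. Hence $D^+(T)\leq1+1/\ell$ for every $\ell$.
\end{proof}

\begin{corollary}\label{cor:mz}
Let $V$ be finite and $1<p<\infty$. Suppose that $T$ is $\eta$-separated and
$\#(T\cap I^R)\geq(1+\varepsilon)\#(Z\cap I)$ for all $I$, where $\varepsilon>0$.
Then
\[
\int_0^\infty|f(t)|^p\dd t\asymp\sum_{x\in T}\delta(x)|f(x)|^p,\qquad f\in V,
\]
with constants depending only on $p,\eta,\varepsilon,R$.
\end{corollary}

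\begin{proof}
The integral is bounded by the sum as in the preceding proof, using
\eqref{eq:schur} with exponent $p$. For the converse, let $x_k$ minimize $|f|$ on
$B(z_k,\frac14)$. Let $x_k'$ minimize $|f|$ on the ball of the same radius centered
at distance one to the right of $z_k$. The sum of $\delta|f|^p$ over these points
is at most $C\|f\|_p^p$. Apply Proposition~\ref{prop:local}(i) to them with
$\ell=2$, evaluate on $T$, and use the Schur test.
\end{proof}

With the variable $\e^{-t}$ and $s_j=\lambda_j+1/p$, this is a
Marcinkiewicz--Zygmund inequality in $L^p(0,1)$ for M\"untz polynomials with
arbitrary real exponents $\lambda_j>-1/p$.

\subsection{Sampling measures}

Let $\mu$ be a positive Borel measure on $(0,\infty)$ such that
\begin{equation}\label{eq:box}
\sup_{t>0}\frac{\mu(B(t,1))}{\delta(t)}<\infty .
\end{equation}
By Lemma~\ref{lem:bernstein}, $\int|f|^2\dd\mu\leq C_\mu\|f\|^2$ on $V$. We call
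$\mu$ \emph{sampling} if the reverse inequality also holds. We say that $\mu$
\emph{carries} a separated set $T$ if
\[
\inf_{x\in T}\frac{\mu(B(x,\eta))}{\delta(x)}>0\qquad\text{for every }\eta>0 .
\]
Let $D^-(\mu)$ be the supremum of $D^-(T)$ over the separated sets carried by
$\mu$.

\begin{theorem}\label{thm:measures}
A measure satisfying \eqref{eq:box} is sampling if and only if it carries a
separated sampling set. In particular, it is sampling if $D^-(\mu)>1$, and only if
$D^-(\mu)\geq1$.
\end{theorem}

\begin{proof}
Suppose that $\mu$ carries a separated sampling set $T$. Average over the balls
$B(x,\eta)$ and use \eqref{eq:bernstein}. For small $\eta$, this gives
\[
\sum_{x\in T}\delta(x)|f(x)|^2\leq C_{\eta,\mu}\int|f|^2\dd\mu+C_T\eta^2\|f\|^2 .
\]
The last term can be absorbed, so $\mu$ is sampling.

Conversely, let $\mu$ be sampling. Partition $(0,\infty)$ into intervals $I$ of
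$d$-length $\eta\leq\frac12$, and call $I$ heavy if
$\mu(I)\geq\eta^3\inf_I\delta$. By \eqref{eq:bernstein}, the other intervals
contribute at most $C\eta^2\|f\|^2$ to $\int|f|^2\dd\mu$. Bisect each heavy
interval repeatedly, always keeping a half of larger mass, and let $x_I$ be the
limit point. Then $\mu(B(x_I,2^{-j}\eta))\geq2^{-j}\mu(I)$ for all $j\geq0$. Hence
$\mu$ carries a maximal $\eta$-separated subset $T$ of these points. Every point
of a heavy interval is within distance $2\eta$ of $T$. By \eqref{eq:box} and
\eqref{eq:bernstein},
\[
\int|f|^2\dd\mu\leq C_\mu\sum_{x\in T}\delta(x)|f(x)|^2+C_\mu\eta^2\|f\|^2 .
\]
Thus $T$ is sampling when $\eta$ is small. The last assertion follows from
Theorem~\ref{thm:main}.
\end{proof}

\section{Operator orbit frames and explicit Nyquist rates}

We now apply the density criteria to operator orbits and compute the rate in
three settings.

Let $A$ be a bounded operator on a nonzero complex Hilbert space $H$, with
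$\sigma(A)\subset(0,\infty)$, and put $A^t=\exp(t\log A)$. Suppose that
$\{A^ng\}_{n\geq0}$ is a frame. Since $A$ is invertible, translating a time set
does not affect the frame property. We may therefore assume that time sets lie in
$[1,\infty)$. The first assertion below is the continuous time form of the model
space description of orbit frames in \cite{CHP}.

\begin{theorem}\label{thm:orbits}
The functions $t\mapsto\langle x,A^tg\rangle$, $x\in H$, form the space $V$
associated with an inner function \eqref{eq:theta}. The numbers $\e^{-s_j}$ are
the eigenvalues of $A$, with algebraic multiplicity. For the scale and densities
of this space, the following assertions hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Let $T\subset[1,\infty)$ be locally finite, and let $\mu$ put mass $c_t>0$ at
each $t\in T$. Assume \eqref{eq:box}. Then $\{\sqrt{c_t}\,A^tg\}_{t\in T}$ is a
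frame if $D^-(\mu)>1$, and only if $D^-(\mu)\geq1$.
\item Let $T$ be separated. Then $\{\sqrt{\delta(t)}\,A^tg\}_{t\in T}$ is a frame
if $D^-(T)>1$, and only if $D^-(T)\geq1$. It is a Riesz sequence if $D^+(T)<1$,
and only if $D^+(T)\leq1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $f_x(t)=\langle x,A^tg\rangle$. Then
\[
\int_0^\infty|f_x(t)|^2\dd t
=\int_0^1\sum_{n\geq0}|\langle(A^s)^*x,A^ng\rangle|^2\dd s\asymp\|x\|^2 .
\]
Thus $x\mapsto f_x$ is an isomorphism onto a closed subspace $V$ of
$L^2(0,\infty)$ that is invariant under left translations. The generator of these
translations is similar to $\log A^*$, so it is bounded and has real spectrum. In
particular, $V\neq L^2(0,\infty)$.

By the Beurling--Lax theorem, $\widehat V=H^2\ominus\Theta H^2$ for an inner
function $\Theta$. The Liv\v sic--Moeller theorem \cite{Nikolski} states that the
spectrum of the generator consists of the points $-\overline\zeta$, where $\zeta$
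is a zero or a boundary singularity of $\Theta$, and that the generator is bounded
only if $\Theta$ is analytic at infinity. Hence the zeros of $\Theta$ are real and
its only possible boundary singularity is $0$. Thus $\Theta$ has the form
\eqref{eq:theta}, up to a unimodular constant. The root functions
$t^k\e^{-s_jt}$ in $V$ identify the eigenvalues and their multiplicities.
Assertions (i) and (ii) now follow from Theorems~\ref{thm:measures} and
\ref{thm:main}.
\end{proof}

For positive Carleson frames, the criterion involves only the decay times and the
clusters of $T$. Recall that $A$ is then diagonal, with simple eigenvalues
$\e^{-s_j}$ satisfying $\sup_js_{j+1}/s_j<1$ \cite{ACMT}. Put
$N_T(R)=\#(T\cap[0,R])$. Call an increasing sequence $(t_k)$ in $T$ a
\emph{cluster sequence} if $\inf_kt_{k+1}/t_k>1$ and
\[
\inf_k\frac{\#\{t\in T:|t-t_k|\leq\eta t_k\}}{t_k}>0
\qquad\text{for every }\eta>0 .
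\]

\begin{corollary}\label{cor:carleson}
Let $\{A^ng\}_{n\geq0}$ be a positive Carleson frame as above, and let
$T\subset[1,\infty)$ satisfy $N_T(R)=O(R)$. Let $D$ be the supremum of all $\theta$
for which there are a cluster sequence $(t_k)$ and a constant $K$ such that
\[
\#\Bigl\{k:\frac1{Ks_i}\leq t_k\leq\frac K{s_j}\Bigr\}\geq\theta(j-i+1)
\qquad\text{for all }i\leq j .
\]
Then $\{A^tg\}_{t\in T}$ is a frame if $D>1$, and is not a frame if $D<1$.
\end{corollary}

\begin{proof}
Here constants depend on $\sup_js_{j+1}/s_j$. Since $A$ is diagonal, $s_*=0$.
Geometric decay gives $\tau(y)\leq C/y$. Hence $\delta(t)\asymp t$ and
$d(u,v)\asymp|\log(v/u)|$. For counting measure on $T$, condition \eqref{eq:box}
therefore means $N_T(R)=O(R)$, and the carried sets are the cluster sequences.

Put $h(r)=2\arctan r+2r/(1+r^2)$, so that $h(r)\leq4r$ and
$0\leq\pi-h(r)\leq2/r$. The $k$th Nyquist point satisfies
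$\sum_jh(s_j/\omega)=\pi(k-\frac12)$. This sum is at least $\pi k-C\omega/s_k$ and
at most $\pi(k-1)+Cs_k/\omega$. Thus $\omega(z_k)\asymp s_k$, and
$z_k=\tau(\omega(z_k))\asymp1/s_k$. The densities are unchanged by a bounded
displacement of $Z$, so $D=D^-(\mu)$. Apply Theorem~\ref{thm:orbits}(i).
\end{proof}

\begin{example}\label{ex:wu}
The set constructed in \cite[Section~3.2]{Wu1} consists of $0$ and, for each
$m\geq0$, of $16^m$ points within Euclidean distance $16^{-m}$ of $c_016^m$. Take
$s_j=q^{-j}$ with $q>1$. After translation by one, a cluster sequence can use one
point from each group, and only one from each sufficiently late group. Hence
$D=\log q/\log16$. The sampled orbit is a frame for every $q>16$, and is not a
frame for any $q<16$, whatever the value of $c_0$. The special choice of $c_0$ in
\cite{Wu1} produces failure at the threshold $q=16$.
\end{example}

\begin{remark}
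The sufficient condition allows any number of generators. Let $A$ be diagonal,
with distinct eigenvalues $\e^{-s_j}$ of arbitrary multiplicity and
$\sum_js_j<\infty$. Suppose that $\sum_{n\geq0}\|CA^nx\|^2\asymp\|x\|^2$. Then
$\int_0^\infty\|CA^tx\|^2\dd t\asymp\|x\|^2$, and every coordinate of $CA^tx$ lies
in the M\"untz space with the simple exponents $s_j$. Thus \eqref{eq:box} and
$D^-(\mu)>1$ imply $\int\|CA^tx\|^2\dd\mu(t)\asymp\|x\|^2$, for every such
observation operator $C$.
\end{remark}

\begin{example}\label{ex:heat}
Let $s_j=\pi^2j^2$, $j\geq1$. Then $V$ is the closed span of the boundary fluxes of
the eigenmodes of the Dirichlet heat equation on $(0,1)$. Riemann sums give
$\tau(y)\sim(2y)^{-1/2}$ as $y\to\infty$. Hence $\delta(t)\sim2t^2$ and
$\Phi'(t)\sim1/(2\pi t^2)$ as $t\downarrow0$. Let $T\subset(0,1]$, and suppose that
$\{1/t:t\in T\}$ is uniformly discrete. Then
\[
\sum_{t\in T}t^2|f(t)|^2\asymp\int_0^\infty|f(t)|^2\dd t,\qquad f\in V,
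\]
holds if the lower Beurling density of $\{1/t:t\in T\}$ on the half line exceeds
$1/(2\pi)$. It fails if that density is less than $1/(2\pi)$.
\end{example}

\begin{example}\label{ex:critical}
Let $\Theta(z)=\e^{-1/z}$, which corresponds to a Volterra generator. Then
$\Phi(t)=2\sqrt t/\pi$, and $V$ consists of the Hankel transforms
$\int_0^1J_0(2\sqrt{t\xi})\varphi(\xi)\dd\xi$ with $\varphi\in L^2(0,1)$. By the
Fourier--Bessel expansion, the positive zeros of $J_0(2\sqrt t)$ form a set that is
both sampling and interpolating. It has $D^-=D^+=1$. Removing one point destroys
sampling, and adding one point destroys interpolation. Neither operation changes
the densities.
\end{example}

Thus every M\"untz space, and every singly generated orbit frame with positive
spectrum, has a Nyquist rate given by the single equation $\tau(\omega)=t$. Density
relative to this rate decides sampling and interpolation in all noncritical
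cases. We do not classify the sets of density exactly one. By
Example~\ref{ex:critical}, such a classification requires a condition finer than
density, as it does for bandlimited functions.

\end{document}
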